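\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent {\it Proof.} }
\newcommand{\eop}{\hfill $\Box$ \vspace{2ex}}
\begin{document}

\begin{center}
{\Large\bf The $\partial\bar\partial$-Lemma and the Hodge-Riemann Relations on Non-K\"ahler Elliptic Fibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent {\small {\bf Abstract.} Let $f:X\to S$ be a holomorphic map from a compact complex manifold onto a projective manifold whose fibres are connected curves, with arbitrary singularities. We prove that $X$ satisfies the $\ddb$-lemma if and only if the kernel of $f^\star$ in cohomology is generated, as an ideal, by one class of degree $4$. This topological criterion extends Kodaira's theorem on elliptic surfaces to all dimensions. We deduce that every compact complex threefold of algebraic dimension at least $2$ with $h^{0,1}=h^{2,0}=0$ satisfies the $\ddb$-lemma and the Hodge-Riemann relations. If its canonical bundle is trivial, its Kuranishi space is therefore smooth and the period map induces a K\"ahler metric on it. We also exhibit simply connected balanced Calabi-Yau $\ddb$-threefolds, not of class ${\cal C}$, whose Kuranishi spaces embed isometrically as a dense collection of hypersurfaces in that of a projective Calabi-Yau threefold.}

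\section{Introduction}

A compact complex manifold $X$ of dimension $n$ is a {\it $\ddb$-manifold} if every $d$-closed form of pure type on $X$ that is $d$-, $\partial$- or $\bar\partial$-exact is $\ddb$-exact. Manifolds of {\it class} ${\cal C}$, that is, bimeromorphic to K\"ahler ones, have this property [DGMS75].

Popovici showed in [Pop19] that it suffices for the local deformation theory of Calabi-Yau manifolds. If $X$ is a $\ddb$-manifold and $K_X$ is trivial, the Kuranishi space is smooth and the period map is an immersion [Pop19, Theorems 1.2 and 5.4]. A holomorphic family $(u_b)$ of holomorphic volume forms then defines on the Kuranishi space the closed $(1,1)$-form
\begin{equation}\label{eqn:gamma}
\gamma=-i\ddb\log\Big(i^{n^2}\int_{X_b}u_b\wedge\bar u_b\Big),
\end{equation}
which is the Weil-Petersson metric in the polarised K\"ahler case. By the formula of [Pop19, Lemma 5.8], $\gamma$ is positive definite at the origin exactly when the {\it Hodge-Riemann relation}
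\begin{equation}\label{eqn:HR}
-i^{n^2}\int_X v\wedge\bar v>0\qquad\mbox{for all } v\in H^{n-1,1}(X,\C)\setminus\{0\}
\end{equation}
holds, classes being represented by $d$-closed forms. Outside class ${\cal C}$ this relation needs a proof of its own (cf. [Fri19], [Lee24]).

To apply this theory one must therefore decide whether a given non-K\"ahler manifold satisfies the $\ddb$-lemma and (\ref{eqn:HR}). Friedman [Fri19] proved the former for general Clemens manifolds and asked about the latter. Li [Li22] obtained both for all small smoothings. Lee [Lee24] and Chen [Che24] treated other degenerations. These results hold near a singular limit. Further $\ddb$-manifolds come from computations on homogeneous spaces and their finite quotients ([AK17], [CST26]).

Here we solve the problem for manifolds fibred in curves over a projective base, without any degeneration or homogeneity assumption.

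\begin{Def}\label{Def:adm} Let $X$ be a connected compact complex manifold of dimension $n\geq2$ and $S$ a projective manifold of dimension $n-1$. A surjective holomorphic map $f:X\to S$ with connected fibres is an {\bf admissible fibration} if one of the following holds:

$(a)$ every fibre has dimension $1$;

$(b)$ $n=3$ and $f$ is projective locally over $S$.
\end{Def}

The fibres may be singular, reducible or multiple. The case of interest is that of an elliptic general fibre, since $X$ is Moishezon otherwise. Every compact threefold of algebraic dimension $a(X)=2$ has a modification carrying an admissible fibration (Lemma \ref{Lem:locproj}).

\begin{The}\label{The:main} Let $f:X\to S$ be an admissible fibration. Then $X$ is a $\ddb$-manifold if and only if the ideal
$$I:=\ker\big(f^\star:H^\bullet(S,\C)\to H^\bullet(X,\C)\big)$$
is generated by a single, possibly zero, class of degree $4$.
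\end{The}

For $n=2$ the condition says that the fibre is not homologous to zero. This is the classical criterion for an elliptic surface to have even first Betti number, or equivalently to be K\"ahler ([Kod63], [Miy74]). For $n\geq3$ the generator can be non-zero. The general fibre is then homologous to zero, so $X$ is a $\ddb$-manifold outside class ${\cal C}$.

\begin{The}\label{The:HR} Let $X$ be a $\ddb$-manifold of dimension $n\geq3$ with an admissible fibration. If $h^{n-2,0}(X)=0$, then (\ref{eqn:HR}) holds. In particular, if $K_X$ is trivial and $h^{2,0}(X)=0$, then $\gamma$ is a K\"ahler metric near the origin of the Kuranishi space.
\end{The}

In dimension $3$ we get statements about all manifolds of algebraic dimension $2$.

\begin{The}\label{The:3folds} Let $X$ be a compact complex threefold.

$(i)$ Suppose that $a(X)=2$ and let $f:\widetilde X\to S$ be an admissible fibration of a modification of $X$. Then $X$ is a $\ddb$-manifold if and only if $f^\star$ is injective in degrees $2$ and $3$.

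$(ii)$ Suppose that $a(X)=2$ and $b_1(X)=0$. Then $X$ is a $\ddb$-manifold if and only if the elliptic fibration $f$ has non-trivial monodromy. In that case (\ref{eqn:HR}) holds.

$(iii)$ If $a(X)\geq2$ and $h^{0,1}(X)=h^{2,0}(X)=0$, then $X$ is a $\ddb$-manifold and (\ref{eqn:HR}) holds.
\end{The}

Finally, we describe the deformations and the form $\gamma$ completely for a class of examples. Let $W$ be a general Calabi-Yau Weierstrass threefold over $\Proj^2$, with Kuranishi family $(W_b)_{b\in B}$ and volume forms $u_b$. For a non-torsion class $\kappa\in H^3(W,\Z)$, set
$$B_\kappa:=\Big\{b\in B\,;\ \int_{W_b}\kappa\wedge u_b=0\Big\}.$$

\begin{The}\label{The:examples} Every non-empty $B_\kappa$ is a smooth hypersurface, and the union of these hypersurfaces is dense in $B$. For every $b\in B_\kappa$ there is a simply connected balanced $\ddb$-threefold $X_b$ with trivial canonical bundle, not of class ${\cal C}$, such that $h^{1,1}=1$ and $h^{2,1}=271$. Its Kuranishi space is the germ $(B_\kappa,b)$, and its form $\gamma$ is the restriction of the Weil-Petersson metric of $B$.
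\end{The}

The $X_b$ are Tate-Shafarevich twists of the $W_b$. This construction is due to Kodaira [Kod63] and Nakayama [Nak02]. Claudon, H\"oring and Lin [CHL19] used it to study elliptic fibrations of class ${\cal C}$. For principal torus bundles, the description of the cohomology by characteristic classes goes back to H\"ofer [Hof93].

Our starting point is that an admissible fibration is projective {\it locally} on $S$. Saito's theory [Sai88] therefore applies to each perverse direct image, although the global decomposition theorem may fail. The first obstruction to it is a real class $c=c'+c''$ of type $(2,1)+(1,2)$. The Hodge-Riemann relations on $S$ show that, unless $I$ meets degree $2$ or $c=0$, the two components of $c$ pair to a non-zero class $\zeta\in I$ of degree $4$. We prove that the $\ddb$-lemma holds precisely when $\zeta$ generates $I$.

Two limitations should be stated. We do not settle the question, raised in [Pop19], of whether all $\ddb$-manifolds are balanced. Moreover, for $n\geq4$ we require equidimensional fibres. The general case cannot be reduced to this one by modifications, since the $\ddb$-property is not a bimeromorphic invariant in higher dimension [LR26].

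\section{Preliminaries}

\subsection{Filtrations}\label{subsection:filtrations}

Let $V$ be a finite-dimensional complex vector space with a finite decreasing filtration $F$. Its {\it Rees module} is the graded $\C[t]$-module $\Rees(V)=\bigoplus_pF^pV\,t^{-p}$. We use the following elementary facts.

\begin{itemize}
\item A finitely generated graded $\C[t]$-module is a Rees module if and only if it is torsion-free. Setting $t=1$ is an exact functor, which recovers $V$ from $\Rees(V)$.
\item For a filtered map $\varphi$ we have $\ker\Rees(\varphi)=\Rees(\ker\varphi)$. The map is {\it strict}, meaning that $\varphi(F^p)=F^p\cap\im\varphi$ for all $p$, if and only if the cokernel of $\Rees(\varphi)$ is torsion-free.
\end{itemize}

If $V$ has a real structure, it is {\it pure of weight $k$} when $V=F^p\oplus\overline F^{\,k+1-p}$ for all $p$. A real filtered map between pure spaces of the same weight respects the bigradings, hence is strict. By the five lemma, if $V'\subset V$ is real and both $V'$ and $V/V'$ are pure of weight $k$ for the induced filtrations, then so is $V$.

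For a compact complex manifold $X$, let ${\bf H}^k$ be the cohomology of the Rees complex of the De Rham complex with its Hodge filtration. The Fr\"olicher spectral sequence degenerates at $E_1$ if and only if all the ${\bf H}^k$ are torsion-free. Thus [DGMS75, (5.21)] reads as follows.

\begin{Prop}\label{Prop:DGMS} $X$ is a $\ddb$-manifold if and only if, for every $k$, the module ${\bf H}^k$ is torsion-free and $H^k(X,\C)$ is pure of weight $k$.
\end{Prop}

\subsection{Hodge modules}

A Hodge module on a complex manifold consists of a filtered ${\cal D}$-module and a compatible rational perverse sheaf. Being a Hodge module of given weight is a local condition. So is the condition that a given pairing be a polarisation. On an $n$-fold $X$, the sheaf $\Q_X[n]$ underlies a polarised Hodge module of weight $n$ [Sai88, 5.4.3].

\begin{The}\label{The:Saito} {\rm (Saito [Sai88, 5.3.1])} Let $g:Y\to Z$ be a projective morphism of complex manifolds, $\ell$ the class of a relatively ample line bundle and ${\cal N}$ a polarised Hodge module of weight $w$ on $Y$. Then:

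$(i)$ the filtered direct image $g_+{\cal N}$ is strict, and ${\cal H}^qg_+{\cal N}$ is a Hodge module of weight $w+q$;

$(ii)$ $\ell^q:{\cal H}^{-q}g_+{\cal N}\to{\cal H}^qg_+{\cal N}(q)$ is an isomorphism for $q\geq0$;

$(iii)$ up to a universal sign, the pairing induced by $\ell^q$ and by the polarisation of ${\cal N}$ polarises the primitive part $\ker\ell^{q+1}\subset{\cal H}^{-q}g_+{\cal N}$.
\end{The}

By $(ii)$ and [Del68], the direct image of the underlying perverse sheaf is the direct sum of its shifted perverse cohomology sheaves. Each of these is a sum of intersection complexes.

\subsection{Local projectivity}

\begin{Lem}\label{Lem:locproj} $(i)$ A proper holomorphic map $g:Y\to S$ of complex spaces with fibres of dimension at most $1$ is projective locally over $S$. In particular, so is every admissible fibration.

$(ii)$ Every compact complex threefold $X$ with $a(X)=2$ has a smooth modification $\widetilde X\to X$ that carries an admissible fibration.
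\end{Lem}

\pf $(i)$ Fix $s\in S$ and a class in $H^2(Y_s,\Z)=(R^2g_\star\Z)_s$ of positive degree on every one-dimensional component of the fibre $Y_s$. Since $R^2g_\star{\cal O}_Y=0$, it is the Chern class of a line bundle near $Y_s$. This bundle is ample on $Y_s$, hence relatively ample over a neighbourhood of $s$.

$(ii)$ Take a holomorphic model $X_1\to S_1$ of the algebraic reduction. It has connected fibres, and $S_1$ is a smooth projective surface. By the flattening theorem [Hir75], there is a smooth modification $S\to S_1$ such that the main component $Y$ of $X_1\times_{S_1}S$ has one-dimensional fibres over $S$. The surface $S$ is projective. Let $\widetilde X\to Y$ be a resolution by blow-ups. This is a projective morphism, so $\widetilde X\to S$ is locally projective by $(i)$. Its fibres are connected because $S$ is normal. \eop

\section{The spectral sequence of an admissible fibration}\label{section:ss}

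Fix an admissible fibration $f:X\to S$. Set $K=Rf_\star\Q_X[n]$ and let $P^q$ be its perverse cohomology sheaves. By Lemma \ref{Lem:locproj} and Theorem \ref{The:Saito}, the filtered direct image under $f$ is strict and $P^q$ underlies a Hodge module of weight $n+q$. Locally on $S$ we have $K\simeq\bigoplus_qP^q[-q]$.

\subsection{The three rows}

\begin{Lem}\label{Lem:rows} We have $P^q=0$ for $|q|\geq2$, and
$$P^{-1}=\Q_S[n-1]\oplus D_-,\qquad P^{1}=\Q_S[n-1](-1)\oplus D_+,$$
where $D_\pm$ have finite support. Up to a universal sign, Poincar\'e duality on $X$ induces a polarisation of $P^0$ on the whole of $S$.
\end{Lem}

\pf Where the fibres are curves, the cohomology sheaves of $K$ vanish in degrees $>2-n$. An intersection complex in $P^q$ with support $Z$ contributes a non-zero sheaf in degree $q-\dim Z$. Hence $q\leq\dim Z+2-n\leq1$, and $q=1$ forces $Z=S$. The corresponding local system is $R^2f_\star\Q=\Q(-1)$ over the regular values of $f$.

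In case $(b)$ of Definition \ref{Def:adm} there can also be finitely many two-dimensional fibres. A summand of $P^q$ supported at the image of such a fibre contributes to the cohomology of that fibre in degree $q+3$, so again $q\leq1$. Negative $q$ are handled by duality.

As $P^2=0$, all of $P^0$ is primitive for every local relatively ample class. For $q=0$, the pairing in Theorem \ref{The:Saito}$(iii)$ does not involve that class. It is therefore defined globally, and it is a polarisation because it is one locally. \eop

We grade the terms $H^p(S,P^q)\otimes\C$ of the perverse Leray spectral sequence by the total degree $k=n+p+q$. With $A=H^\bullet(S,\C)$, the rows $q=1,0,-1$ are
$$E_+=A\,\theta\oplus D_+,\qquad M=\bigoplus_kM^k,\qquad E_-=A\oplus D_-.$$
Here $M^k=H^{k-n}(S,P^0)\otimes\C$, the symbol $\theta$ is a generator of degree $2$ and type $(1,1)$, and $D_\pm$ now denote vector spaces placed in degree $n\pm1$. The only differentials are
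$$E_+\stackrel{\alpha}{\longrightarrow}M\stackrel{\beta}{\longrightarrow}E_-\qquad\mbox{and}\qquad d_3:\ker\alpha\to E_-/\beta(M).$$
They raise $k$ by $1$, are defined over $\Q$ and are $A$-linear up to sign. Let
$$e_-:E_-\to H^\bullet(X,\C),\qquad e_+:H^\bullet(X,\C)\to E_+$$
be the edge maps. The restriction of $e_-$ to $A$ is $f^\star$.

\begin{Prop}\label{Prop:ss} $(i)$ The spaces $E_+^k$, $M^k$, $E_-^k$ are pure of weight $k$, and multiplication by $A$ respects the bigradings.

$(ii)$ The spectral sequence is obtained by setting $t=1$ in a spectral sequence of graded $\C[t]$-modules with second page $\Rees(E_+)\to\Rees(M)\to\Rees(E_-)$ and abutment ${\bf H}^\bullet$.

$(iii)$ There are perfect pairings $\langle\,,\rangle$ of Hodge structures on $E_-^k\times E_+^{2n-k}$ and on $M^k\times M^{2n-k}$, for which $\beta$ is the transpose of $\alpha$ up to sign. The first is the direct sum of the Poincar\'e pairing of $S$ and of a pairing on $D_-\times D_+$. The second induces the cup-product pairing on $\ker\beta/\im\alpha=\ker e_+/\im e_-$.

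$(iv)$ Let $\ell\in A^2$ be ample and $p+q=k\leq n$. The form $i^{p-q}\langle m,\ell^{n-k}\bar m\rangle$ is definite on $M^{p,q}\cap\ker\ell^{n-k+1}$, with a sign depending only on $n$ and $k$.

$(v)$ All differentials vanish on $D_+$. Moreover, $\ker e_-=I$, $\beta(M)\subset I$ and $\im d_3=I/\beta(M)$.
\end{Prop}

\pf By Lemma \ref{Lem:rows}, every $P^q$ is globally polarisable. Since $S$ is projective, Theorem \ref{The:Saito} applies to $P^q$ and to the map from $S$ to a point. This gives purity and $(iv)$. It also shows that the filtered complex computing $H^\bullet(S,P^q)$ is strict. Multiplication by $A$ is real. It is filtered because the De Rham complex of a filtered ${\cal D}_S$-module is a filtered module over $\Omega_S^\bullet$. This proves $(i)$.

Filtered direct images are compatible with composition [Sai88, \S2.3]. So ${\bf H}^\bullet$ can be computed by pushing the Rees module of ${\cal O}_X$ first to $S$ and then to a point. The canonical truncations of the intermediate complex give a spectral sequence. Strictness at both steps identifies its second page with $\Rees(H^p(S,P^q)\otimes\C)$. For $t=1$, the De Rham functor turns these truncations into the perverse truncations of $K$. This proves $(ii)$.

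The maps $\alpha$ and $\beta$ are induced by the morphisms $P^1\to P^0[2]$ and $P^0\to P^{-1}[2]$ of the truncation triangles. The Verdier self-duality of $K$ exchanges these triangles and induces the cup-product pairing on cohomology (cf. [dCM05]). Intersection complexes with different supports pair to zero. This proves $(iii)$.

Near the finite support of the sheaf $D_+$, the local decomposition of $K$ gives a morphism $D_+[-1]\to K$ that induces the inclusion of $D_+$ in $P^1$. It extends by zero to $S$. So the classes in $D_+$ come from $H^\bullet(X,\C)$, and all differentials vanish on them. By duality, $\ker e_-$ is orthogonal to $D_+$. It thus lies in $A$ and equals $I$. The rest of $(v)$ is the usual description of the kernel of an edge map. \eop

\subsection{The classes $c$ and $\zeta$}

Set $c:=\alpha(\theta)\in M^3$. This class is real, and it lies in $F^1$ because $\alpha$ is filtered by Proposition \ref{Prop:ss}$(ii)$. Hence
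$$c=c'+c'',\qquad c'\in M^{2,1},\qquad c''=\overline{c'}\in M^{1,2}.$$
We have $\alpha(a\theta)=\pm ac$ and $\alpha(D_+)=0$. So $\alpha=\alpha'+\alpha''$, with components of bidegrees $(1,0)$ and $(0,1)$. By transposition, $\beta=\beta'+\beta''$ likewise. Splitting $\beta\alpha=0$ by bidegree gives
\begin{equation}\label{eqn:double}
\beta'\alpha'=0,\qquad\beta''\alpha''=0,\qquad\beta'\alpha''=-\beta''\alpha'.
\end{equation}
Define
$$\zeta:=i\,\beta''\alpha'(\theta)=i\,\beta(c')\in A^{2,2}.$$
By $A$-linearity, for homogeneous $a\in A$ we have
\begin{equation}\label{eqn:zeta}
i\,\beta''\alpha'(a\theta)=\pm a\zeta,\qquad\mbox{and}\qquad\zeta A\subset\beta(M)\subset I.
\end{equation}
By Proposition \ref{Prop:ss}$(iii)$, orthogonals for the Poincar\'e pairing of $S$ satisfy
\begin{equation}\label{eqn:perp}
(\zeta A)^\perp=\{a\in A\,;\ a\zeta=0\},\qquad\beta(M)^\perp=\{a\in A\,;\ \alpha(a\theta)=0\}.
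\end{equation}
We write $I^k$ for the part of $I$ of degree $k$. The next lemma is the only place in the proof of Theorem \ref{The:main} where the Hodge-Riemann relations on $M$ are used.

\begin{Lem}\label{Lem:zeta} $(i)$ We have $I^0=I^1=0$ and $I^2=\beta(M^1)$. The space $M^1$ is the monodromy-invariant part of the first cohomology of a general fibre.

$(ii)$ If $I^2=I^3=0$ and $I\neq0$, then $\zeta\neq0$.
\end{Lem}

\pf $(i)$ The row $M$ starts in degree $1$ and the row $E_+$ in degree $2$. This gives the first assertion. In degree $1-n$, only the summand of $P^0$ with support $S$ has a non-zero cohomology sheaf. That sheaf is the direct image of the local system $R^1f_\star\Q$ on the set of regular values, which gives the second assertion.

$(ii)$ Suppose that $c=0$. Then $\alpha=0$ and $\beta=0$. Moreover, $d_3\theta\in I^3=0$, so $d_3=0$ by $A$-linearity. This gives $I=0$, which is excluded. Hence $c\neq0$.

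For $m\in M^1$ we have
$$\langle m,\ell^{n-2}c\rangle=\pm\langle\beta(m),\ell^{n-2}\theta\rangle=0$$
because $I^2=0$. So $\ell^{n-2}c=0$. It follows that $n\geq3$ and that $c'$ is a non-zero primitive class. By Proposition \ref{Prop:ss}$(iv)$,
$$\langle\zeta,\ell^{n-3}\theta\rangle=\pm i\,\langle c',\ell^{n-3}c\rangle=\pm i\,\langle c',\ell^{n-3}\overline{c'}\rangle\neq0.$$
\eop

\section{Proof of the criterion}

\subsection{Sufficiency}\label{subsection:suff}

Suppose that $I$ is generated by one class of degree $4$. Then $I^2=I^3=0$ and $\dim I^4\leq1$. By Lemma \ref{Lem:zeta}, the class $\zeta$ is a generator. Thus (\ref{eqn:zeta}) gives
\begin{equation}\label{eqn:equal}
\zeta A=\beta(M)=I,\qquad\mbox{hence}\qquad d_3=0.
\end{equation}
Let $N=\{a\in A\,;\ a\zeta=0\}$. This subspace is bigraded and real. By (\ref{eqn:perp}) and (\ref{eqn:equal}), $\alpha$ vanishes on $N\theta$. Choose a bigraded complement $A'$ of $N$ in $A$. By (\ref{eqn:zeta}), the map $\beta''\alpha':A'\theta\to I$ is bijective.

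Since $\beta(M)=I$ is bigraded, both $\beta'$ and $\beta''$ take values in $I$. For $x_1,x_2\in A'\theta$, the relations (\ref{eqn:double}) give
$$(\beta',\beta'')(\alpha'x_1+\alpha''x_2)=(-\beta''\alpha'x_2,\ \beta''\alpha'x_1)\in I\oplus I.$$
The right-hand side depends bijectively on $(x_1,x_2)$. Therefore
\begin{equation}\label{eqn:M}
M=\alpha'(A'\theta)\oplus\alpha''(A'\theta)\oplus M_0,\qquad M_0:=\ker\beta'\cap\ker\beta''.
\end{equation}
The subspace $M_0$ is bigraded and real.

Consequently, the second page is the bigraded direct sum of a complex with zero differential and of the complex
$$A'\theta\longrightarrow\alpha'(A'\theta)\oplus\alpha''(A'\theta)\longrightarrow I.$$
The latter is a sum of squares in the terminology of [Ste21]. Its associated graded complex for $F$ has differentials $\alpha'',\beta''$ and is exact, so its Rees complex is exact. The third page of the spectral sequence in Proposition \ref{Prop:ss}$(ii)$ thus consists of the Rees modules of
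\begin{equation}\label{eqn:graded}
N\theta\oplus D_+,\qquad M_0,\qquad A/I\oplus D_-.
\end{equation}
These modules are torsion-free. The differential on the third page vanishes for $t=1$, so it vanishes.

Hence ${\bf H}^k$ is an iterated extension of torsion-free modules and is torsion-free. Furthermore, $H^k(X,\C)$ has a real filtration whose graded pieces, with their induced Hodge filtrations, are the degree $k$ parts of (\ref{eqn:graded}). They are pure of weight $k$, hence so is $H^k(X,\C)$. By Proposition \ref{Prop:DGMS}, $X$ is a $\ddb$-manifold.

\subsection{Necessity}

Suppose that $X$ is a $\ddb$-manifold. We prove that $I=\zeta A$.

We have ${\bf H}^k=\Rees(H^k(X,\C))$. The edge maps $e_\pm$ are real filtered maps between pure spaces of equal weight. They are therefore strict, and $I=\ker e_-$ and $J:=\im e_+$ are bigraded. The limit page of the spectral sequence of $\C[t]$-modules consists of
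\begin{equation}\label{eqn:limit}
\Rees(J),\qquad\Rees(\ker e_+/\im e_-),\qquad\Rees(E_-/I).
\end{equation}

\noindent {\it Step 1: $d_3=0$.} The differential on the third page induces an isomorphism
$$\Rees(\ker\alpha)/\Rees(J)\ \simeq\ \Rees(I)/\im\Rees(\beta).$$
The left-hand side is torsion-free, hence so is the right-hand side. We get a real isomorphism of filtered spaces
$$V:=(\ker\alpha/J)^k\ \simeq\ (I/\beta(M))^{k+1},$$
both sides carrying their quotient filtrations.

As a subspace of the pure space $E_+^k/J^k$, the space $V$ satisfies $F^p\cap\overline F^{\,k+1-p}=0$. As a quotient of the pure space $I^{k+1}$, it satisfies $F^p+\overline F^{\,k+2-p}=V$. Thus
$$\dim F^p+\dim F^{k+1-p}\leq\dim V\leq\dim F^p+\dim F^{k+2-p}$$
for every $p$. All steps of the finite filtration $F$ are then equal, so $V=0$. We conclude that
\begin{equation}\label{eqn:step1}
\ker\alpha=J\qquad\mbox{and}\qquad\beta(M)=I.
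\end{equation}

\noindent {\it Step 2: the middle row.} This row stabilises on the third page. By (\ref{eqn:limit}),
$$\ker\Rees(\beta)/\im\Rees(\alpha)\simeq\Rees(\ker e_+/\im e_-).$$
So $(\ker\beta/\im\alpha)^k$ is pure of weight $k$ for the induced filtration. Since $\Rees(E_-)$ is torsion-free, any torsion in the cokernel of $\Rees(\alpha)$ lies in the module just displayed, which has none. Hence $\alpha$ is strict for $F$ and, being real, for $\overline F$.

\vspace{1ex}

\noindent {\it Step 3: conclusion.} Let $a\in A^{p,q}$ satisfy $a\zeta=0$. Put $x=a\theta$, which has type $(p+1,q+1)$. By (\ref{eqn:double}) and (\ref{eqn:zeta}), both $\alpha'x$ and $\alpha''x$ lie in $\ker\beta$. Their sum is $\alpha x$, so in $\ker\beta/\im\alpha$ we have
$$[\alpha'x]=-[\alpha''x]\in F^{p+2}\cap\overline F^{\,q+2}.$$
The weight is $p+q+3$, so both classes vanish by Step 2. By strictness, $\alpha'x=\alpha x_1$ and $\alpha''x=\alpha x_2$ for some $x_1\in F^{p+2}$ and $x_2\in\overline F^{\,q+2}$ of the same degree as $x$.

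Then $x-x_1-x_2$ lies in $\ker\alpha$, which is bigraded by (\ref{eqn:step1}). Its component of type $(p+1,q+1)$ is $x$. Hence $\alpha x=0$.

In view of (\ref{eqn:perp}), we have proved that $(\zeta A)^\perp\subset\beta(M)^\perp$. With (\ref{eqn:zeta}) and (\ref{eqn:step1}), this gives $I=\beta(M)=\zeta A$. Theorem \ref{The:main} is proved. \eop

\begin{Cor}\label{Cor:first} $(i)$ In a smooth family of admissible fibrations $X_b\to S_b$ over a connected base, either every $X_b$ is a $\ddb$-manifold or none is.

$(ii)$ The total space of an admissible elliptic fibration over $\Proj^{n-1}$ with non-trivial monodromy is a $\ddb$-manifold.
\end{Cor}

\pf In $(i)$, the ring $A$ and the ideal $I$ are locally constant in $b$. In $(ii)$, the space $M^1$ has dimension less than $2$ and is pure of weight $1$, so it vanishes. Hence $I^2=I^3=0$. By Lemma \ref{Lem:zeta}, $I$ is zero or is generated by the square of the hyperplane class. \eop

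\begin{Rem}{\rm No topological criterion exists for two-dimensional fibres. Angella and Kasuya [AK17] found a family of complex $2$-torus bundles over elliptic curves, deforming a Nakamura manifold, in which the $\ddb$-lemma fails on the central fibre and holds on the nearby ones.}
\end{Rem}

\section{Hodge-Riemann relations and threefolds}

\noindent {\it Proof of Theorem \ref{The:HR}.} By Theorem \ref{The:main}, the results of \S\ref{subsection:suff} apply. So the Hodge structure of $X$ has graded pieces (\ref{eqn:graded}).

Holomorphic forms pull back injectively, so $A^{n-2,0}=0$. By duality on $S$, also $A^{n-1,1}=0$. The spaces $D_\pm$ lie in degrees $n\pm1$. Hence the outer rows do not contribute in type $(n-1,1)$, and
$$H^{n-1,1}(X,\C)\simeq M_0^{n-1,1}.$$
This isomorphism respects the pairings by Proposition \ref{Prop:ss}$(iii)$.

The first two summands in (\ref{eqn:M}) contain no class of type $(p,0)$. So $M^{n-2,0}=M_0^{n-2,0}$, which is a subquotient of $H^{n-2,0}(X,\C)=0$. By conjugation and duality, $M^{n,2}=0$. Every class in $M^{n-1,1}$ is therefore primitive.

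By Proposition \ref{Prop:ss}$(iv)$, the form in (\ref{eqn:HR}) is definite, with a sign depending only on $n$. To find this sign, take for $X$ a smooth projective Calabi-Yau Weierstrass model over $\Proj^{n-1}$. The classical Hodge-Riemann relations show that it is positive.

Finally, if $K_X$ is trivial, Serre duality and Hodge symmetry give $h^{n-2,0}=h^{2,0}$. \eop

\noindent {\it Proof of Theorem \ref{The:3folds}.} For threefolds, the $\ddb$-property is a bimeromorphic invariant [RYY19]. So are $b_1$, $h^{0,1}$ and $h^{2,0}$. Pull-back embeds $H^{2,1}(X,\C)$ in $H^{2,1}(\widetilde X,\C)$ and preserves the cup product. We may therefore work on $\widetilde X$.

$(i)$ We have $I^0=I^1=0$, while $A^4$ is one-dimensional and is the top degree of $A$. So the condition of Theorem \ref{The:main} amounts to $I^2=I^3=0$.

$(ii)$ The general fibre is elliptic [Uen75, \S12]. As $b_1(X)=0$, we have $A^1=0$ and hence $A^3=0$. Moreover, $\beta$ is injective on $M^1$, because its kernel there is a subquotient of $H^1(\widetilde X,\C)$. By $(i)$ and Lemma \ref{Lem:zeta}, $X$ is a $\ddb$-manifold if and only if $M^1=0$. Since $M^1$ has even dimension, this means that the monodromy is non-trivial. In that case $h^{1,0}=0$, and Theorem \ref{The:HR} applies.

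$(iii)$ We have $b_1(X)=0$ because $H^1(X,\R)$ injects in $H^1(X,{\cal O}_X)$. If $a(X)=3$, then $X$ has a projective modification, on which the assertions are classical.

Let $a(X)=2$. Then $A^3=0$ as above, and $h^{2,0}(S)=0$. If $I^2\neq0$, there is thus a line bundle $L$ on $S$ such that $c_1(L)$ is not torsion and $c_1(f^\star L)=0$ in $H^2(\widetilde X,\Z)$. Since $h^{0,1}=0$, the bundle $f^\star L$ is trivial. Then so is $L=f_\star f^\star L$, a contradiction. Hence $I^2=0$, and we conclude by $(i)$ and $(ii)$. \eop

\section{Calabi-Yau examples and their Weil-Petersson metrics}

This section proves Theorem \ref{The:examples}. The threefold $W$ is defined in a $\Proj^2$-bundle over $S=\Proj^2$ by
$$y^2z=x^3+g_2xz^2+g_3z^3,$$
where $g_2,g_3$ are general forms of degrees $12$ and $18$. It is a smooth projective Calabi-Yau threefold with $h^{1,1}=2$ and $h^{2,1}=272$, and its Kuranishi family is obtained by varying $g_2$ and $g_3$ [CFKM94]. All fibres of $W\to S$ are reduced irreducible cubics. Those over the common zeros of $g_2$ and $g_3$ are cuspidal.

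\subsection{The hypersurfaces $B_\kappa$}

Let $\kappa$ be a non-zero real class. The holomorphic function $b\mapsto\int\kappa\wedge u_b$ vanishes at $b_0$ exactly when $\kappa$ has type $(2,1)+(1,2)$ on $W_{b_0}$. The derivatives of $u_b$ span $H^{2,1}$ modulo $H^{3,0}$, so the differential of this function is then non-zero at $b_0$. Thus $B_\kappa$ is smooth.

For every $b_0\in B$ such a real class exists. If we replace it by a nearby rational class, the function still has a zero near $b_0$. Hence the $B_\kappa$ with $\kappa$ integral have dense union.

\subsection{The twists}

Let $B'\subset B_\kappa$ be a small ball. Put $Z=S\times B'$ and let $\pi:{\cal W}\to Z$ be the corresponding Weierstrass family. The sheaf ${\cal G}$ of holomorphic sections of the smooth locus of $\pi$ is a sheaf of groups. It acts on ${\cal W}$ by translations and fits in an exact sequence
$$0\to R^1\pi_\star\Z\to R^1\pi_\star{\cal O}_{\cal W}\to{\cal G}\to0$$
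(see [Nak02], [CHL19]).

The map $\pi$ has a section and irreducible fibres. The space $Z$ has no odd cohomology, and $H^j(Z,{\cal O}_Z)=0$ for $j>0$. The Leray spectral sequences therefore give
$$H^2(Z,R^1\pi_\star\Z)=H^3({\cal W},\Z)=H^3(W,\Z),\qquad H^2(Z,R^1\pi_\star{\cal O}_{\cal W})=H^3({\cal W},{\cal O}_{\cal W}).$$
The image of $\kappa$ in the last group is the family of its $(0,3)$-components, which vanishes on $B'$. So $\kappa$ is the coboundary of some $\xi\in H^1(Z,{\cal G})$.

Regluing ${\cal W}$ by a cocycle that represents $\xi$ gives a smooth family $(X_b)_{b\in B'}$. Each member has an admissible fibration $f:X_b\to S$ that is isomorphic to $W_b\to S$ locally over $S$. Fix $b$ and write $X=X_b$.

Translations preserve $u_b$ and act trivially on $R^1\pi_\star{\cal O}$ and $R^1\pi_\star\Z$. Hence $K_X$ is trivial and $R^1f_\star{\cal O}_X=K_S$. In particular, $h^{0,1}(X)=h^{0,2}(X)=0$.

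Since $S$ is simply connected and the fibres are reduced, the fundamental group of a smooth fibre surjects onto $\pi_1(X)$. Choose this fibre in a neighbourhood that retracts onto a cuspidal fibre. The latter is a topological sphere, so $\pi_1(X)=1$.

A line bundle of degree $m$ on the fibres of $f$ gives a section of the degree $m$ part of the relative Picard sheaf. That part is a torsor with class $\pm m\xi_b$, where $\xi_b$ is the restriction of $\xi$. As $\kappa$ is not torsion, neither is $\xi_b$, so $m=0$. Since $h^{0,2}(X)=0$, every class in $H^2(X,\Z)$ comes from a line bundle. The fibres are therefore rationally homologous to zero.

It follows that $X$ is not of class ${\cal C}$, because a K\"ahler current would have positive degree on a general fibre. Thus $a(X)=2$. The monodromy is that of $W_b$ and is non-trivial, so $X$ is a $\ddb$-manifold by Theorem \ref{The:3folds}$(ii)$.

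We have $H^1(S,R^1f_\star\Q)=0$ because $b_2(W)=2$. Hence $H^2(X,\Q)=f^\star H^2(S,\Q)$, which is one-dimensional since $I^2=0$. The Euler characteristic of $X$ equals that of $W_b$, namely $-540$. So $h^{1,1}(X)=1$ and $h^{2,1}(X)=271$.

\subsection{Deformations}

The volume forms of $X_b$ and $W_b$ correspond under the local isomorphisms over $S$. A partition of unity on $S$ shows that
$$i\int_{X_b}u_b\wedge\bar u_b=i\int_{W_b}u_b\wedge\bar u_b,\qquad b\in B'.$$
The Kuranishi space of $X$ is smooth of dimension $271$ by [Pop19, Theorem 1.2]. By (\ref{eqn:gamma}), the classifying map of the family $(X_b)$ pulls its form $\gamma$ back to the restriction to $B'$ of the Weil-Petersson metric of $B$. This restriction is positive definite, so the classifying map is an immersion. As $\dim B'=271$, it is a local isomorphism.

\subsection{Balanced metrics}

Suppose that $X$ is not balanced. By Michelsohn's criterion [Mic82], there is a non-zero positive $\ddb$-closed $(1,1)$-current $T$ that vanishes on all $d$-closed $(2,2)$-forms.

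Let $\Sigma\subset X$ be the critical curve of $f$. A positive $\ddb$-closed $(1,1)$-current on $X$ has mass $O(r^4)$ in balls of radius $r$ [Sko82], so it has no mass on $\Sigma$.

Let $\omega$ be the Fubini-Study form of $S$, with $\int_S\omega^2=1$. The positive measure $T\wedge f^\star\omega^2$ has total mass zero, so it vanishes. Over a small chart $U\subset S$, the exponential map of the fibres gives a surjective local biholomorphism $U\times\C\to f^{-1}(U)\setminus\Sigma$. In the coordinates $(z_1,z_2,w)$, positivity forces
$$T=i\sum_{j,k=1}^2T_{jk}\,dz_j\wedge d\bar z_k.$$
The equation $\ddb T=0$ shows that the $T_{jk}$ are harmonic in $w$. Test the positive measures $\sum T_{jk}v_j\bar v_k$, for $v\in\C^2$, against non-negative test functions of $z$. This gives non-negative harmonic functions on $\C$, which are constant. Hence $T=f^\star T_S$ outside $\Sigma$, for a non-zero positive $\ddb$-closed current $T_S$ on $S$.

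Regularise $T_S$ by convolution on the unitary group. We get smooth semi-positive $\ddb$-closed forms $T_\varepsilon\to T_S$. They lie in the Aeppli class of $m\omega$, where $m=\int_ST_S\wedge\omega>0$.

The forms $f^\star T_\varepsilon$ converge to $T$ outside $\Sigma$. Their masses are bounded, since otherwise a normalised limit would be a non-zero positive $\ddb$-closed current supported on $\Sigma$. No limit has mass on $\Sigma$, so $f^\star T_\varepsilon\to T$ on $X$. For every $d$-closed $(2,2)$-form $\Phi$ we obtain
$$0=\int_XT\wedge\Phi=m\int_Xf^\star\omega\wedge\Phi.$$
By the Hodge decomposition and Poincar\'e duality, the class of $f^\star\omega$ is then zero. This contradicts $I^2=0$. Hence $X$ is balanced, and Theorem \ref{The:examples} is proved. \eop

\noindent {\bf References.}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[AK17] D. Angella, H. Kasuya --- {\it Cohomologies of Deformations of Solvmanifolds and Closedness of Some Properties} --- North-West. Eur. J. Math. {\bf 3} (2017), 75-105.

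[CFKM94] P. Candelas, A. Font, S. Katz, D. R. Morrison --- {\it Mirror Symmetry for Two-Parameter Models II} --- Nuclear Phys. B {\bf 429} (1994), 626-674.

[Che24] K.-W. Chen --- {\it On the Hodge Structures of Global Smoothings of Normal Crossing Varieties} --- arXiv:2404.19229.

[CHL19] B. Claudon, A. H\"oring, H.-Y. Lin --- {\it The Fundamental Group of Compact K\"ahler Threefolds} --- Geom. Topol. {\bf 23} (2019), 3233-3271.

[CST26] N. Cesarino, T. Sferruzza, A. Tomassini --- {\it $\ddb$-Resolutions of Finite Quotients of Balanced Non-K\"ahler Calabi-Yau Manifolds} --- arXiv:2612.47248.

[dCM05] M. A. de Cataldo, L. Migliorini --- {\it The Hodge Theory of Algebraic Maps} --- Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 38} (2005), 693-750.

[Del68] P. Deligne --- {\it Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales} --- Publ. Math. IH\'ES {\bf 35} (1968), 107-126.

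[DGMS75] P. Deligne, Ph. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245-274.

[Fri19] R. Friedman --- {\it The $\ddb$-Lemma for General Clemens Manifolds} --- Pure Appl. Math. Q. {\bf 15} (2019), 1001-1028.

[Hir75] H. Hironaka --- {\it Flattening Theorem in Complex-Analytic Geometry} --- Amer. J. Math. {\bf 97} (1975), 503-547.

[Hof93] T. H\"ofer --- {\it Remarks on Torus Principal Bundles} --- J. Math. Kyoto Univ. {\bf 33} (1993), 227-259.

[Kod63] K. Kodaira --- {\it On Compact Analytic Surfaces II, III} --- Ann. of Math. {\bf 77} (1963), 563-626, and {\bf 78} (1963), 1-40.

[Lee24] T.-J. Lee --- {\it Finite Distance Problem on the Moduli of Non-K\"ahler Calabi-Yau $\ddb$-Threefolds} --- arXiv:2404.19125.

[Li22] C. Li --- {\it Polarized Hodge Structures for Clemens Manifolds} --- arXiv:2202.10353.

[LR26] W. Liu, S. Rao --- {\it Bimeromorphic Invariance of $\ddb$-Property and Blow-up Formulae I: Counterexamples and Derived Category Approach} --- arXiv:2609.23469.

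[Mic82] M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

[Miy74] Y. Miyaoka --- {\it K\"ahler Metrics on Elliptic Surfaces} --- Proc. Japan Acad. {\bf 50} (1974), 533-536.

[Nak02] N. Nakayama --- {\it Global Structure of an Elliptic Fibration} --- Publ. RIMS {\bf 38} (2002), 451-649.

[Pop19] D. Popovici --- {\it Holomorphic Deformations of Balanced Calabi-Yau $\ddb$-Manifolds} --- Ann. Inst. Fourier {\bf 69} (2019), 673-728; arXiv:1304.0331.

[RYY19] S. Rao, S. Yang, X. Yang --- {\it Dolbeault Cohomologies of Blowing up Complex Manifolds} --- J. Math. Pures Appl. {\bf 130} (2019), 68-92.

[Sai88] M. Saito --- {\it Modules de Hodge polarisables} --- Publ. RIMS {\bf 24} (1988), 849-995.

[Sko82] H. Skoda --- {\it Prolongement des courants, positifs, ferm\'es de masse finie} --- Invent. Math. {\bf 66} (1982), 361-376.

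[Ste21] J. Stelzig --- {\it On the Structure of Double Complexes} --- J. London Math. Soc. {\bf 104} (2021), 956-988.

[Uen75] K. Ueno --- {\it Classification Theory of Algebraic Varieties and Compact Complex Spaces} --- Lecture Notes in Math. {\bf 439}, Springer, 1975.

\endgroup

\end{document}
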